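\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\ANE}{\mathbf{ANE}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\pre}{pred}
\DeclareMathOperator{\suc}{succ}

\title{Nash versus Correlated Equilibria:\\ Privacy in Large Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of approximate Nash equilibria under joint differential privacy, in $n$-player games where no player can change another's payoff by more than $1/n$. We prove that every $(\eps,\delta)$-jointly private algorithm, whatever its running time, has error $\Omega(1/(1+\eps))$ on some such game with two actions per player, even when $\delta$ is a small constant. For correlated equilibria, Kearns, Pai, Roth and Ullman \cite{KPRU} achieved error $\tilde O(1/(\eps\sqrt n))$.

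This gives a negative answer to an open problem posed by Cummings, Kearns, Roth and Wu \cite{CKRW}, and the bound is tight up to a constant factor. The same games show that no mediator that recommends approximate Nash equilibria can be approximately truthful. The proof adapts the simulation of a player by a voting group, due to Chen, Cheng and Tang \cite{CCT}.
\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium \cite{Nash}, but which profiles are equilibria depends on the payoffs of all players, and these are often private. A mediator can collect the payoff functions, compute an equilibrium, and tell each player what to do. A player may then worry that the advice given to the others reveals her report. She may also try to steer the mediator by lying. Both concerns disappear if the advice to the others barely depends on what she reports. This requirement is called \emph{joint differential privacy} \cite{KPRU}, a variant of differential privacy \cite{DMNS}.

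In this paper we ask whether approximate Nash equilibria (ANE) of \emph{large} games can be computed under this requirement. There are $n$ players with two actions each and payoffs in $[0,1]$. The game is large if a change in one player's action changes any other player's payoff by at most $1/n$.\footnote{Such games are also called Lipschitz games \cite{AS}. In \cite{CCT}, ``large'' only means that there are many players.} In an $\alpha$-ANE no player gains more than $\alpha$ by deviating. The algorithm sees all payoff functions and has unlimited computational power. We want to know whether the error $\alpha$ can tend to $0$ as $n$ grows, with the privacy parameters $(\eps,\delta)$ held fixed. Precise definitions are in Section~\ref{sec:prelim}.

\subsubsection*{Prior Results and Related Work}

Correlated equilibria are well understood. Kearns, Pai, Roth and Ullman \cite{KPRU} gave a jointly private algorithm that computes one with error $\tilde O(1/(\eps\sqrt n))$ in every large game with a fixed number of actions. They also proved a lower bound of roughly $1/\sqrt n$. Their algorithm yields a mediator that players want to follow, provided that they cannot misreport their payoffs.

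Rogers and Roth \cite{RR} showed that a jointly private algorithm for \emph{Nash} equilibria removes this proviso, and they gave one for large congestion games. Cummings, Kearns, Roth and Wu \cite{CKRW} gave one for large aggregative games. They left open whether such an algorithm exists for all large games, even without any limit on running time. To our knowledge, the best lower bound for this problem has remained the one inherited from correlated equilibria, and no algorithm with vanishing error was known. More recent work on polymatrix games \cite{LFO} concerns distributed algorithms under a different privacy model.

Nash equilibria are known to be hard in the query model. Babichenko \cite{Bab} proved an exponential lower bound for well-supported equilibria. Chen, Cheng and Tang \cite{CCT} extended it to ANE, losing a logarithmic factor in the exponent, and Rubinstein \cite{Rub} removed that loss. These bounds do not apply to an algorithm that reads the whole game.

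\subsubsection*{Our Results}

Say that an algorithm \emph{solves} $\ANE(n,\alpha)$ if, on every binary-action, $n$-player large game, it outputs an $\alpha$-ANE with probability at least $3/4$. Our main result answers the question of \cite{CKRW} in the negative.

\begin{theorem}[Main]\label{thm:main}
There is a constant $c>0$ such that, for all $n$ and $\eps\ge0$ with $1+\eps\le c\sqrt n$, no $(\eps,c)$-jointly private algorithm solves
\[
\ANE\Big(n,\frac{c}{1+\eps}\Big).
\]
\end{theorem}

For fixed $\eps$, the lower bound thus rises from about $1/\sqrt n$ to a constant. It holds for constant $\delta$, and the proof only needs the \emph{average} player to be close to a best response. A standard use of the exponential mechanism \cite{MT} shows that it is tight.

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $\eps>0$, some $(\eps,0)$-jointly private algorithm solves $\ANE(n,\alpha)$ with $\alpha=8/\eps+\sqrt{2\ln(4n)/n}$.
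\end{theorem}

Every profile is a $1$-ANE. So the optimal error is $\Theta(1/(1+\eps))$ whenever $\eps\le\sqrt{n/\ln n}$, $\delta\le c$ and $n$ is large enough.

Privacy is only one route to truthfulness, and one might hope for another. Our games rule this out for every mediator that recommends Nash equilibria.

\begin{theorem}\label{thm:mediator}
There is a constant $\alpha>0$ such that, for all sufficiently large $n$, no algorithm that solves $\ANE(n,\alpha)$ is $\alpha$-truthful.
\end{theorem}

\subsubsection*{Nash versus Correlated Equilibria}

The algorithm of \cite{KPRU} runs no-regret dynamics for a small number of rounds and adds noise to every payoff that it evaluates. No comparably short procedure is available for Nash equilibria. This alone does not give a lower bound, because a private algorithm may inspect exponentially many profiles, as the one in Theorem~\ref{thm:upper} does.

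The usual lower bound methods also meet obstacles. Packing arguments fail when $\delta$ is not exponentially small. A reduction that makes players compute sensitive statistics applies equally to correlated equilibria, so it cannot go much beyond $1/\sqrt n$. Privately selecting a good candidate among exponentially many is known to be hard \cite{SU}, but a game always has an equilibrium, and an embedding of selection into a game must control all of them. We need games in which
\begin{quote}
\emph{every approximate equilibrium either depends on the private data of many players, or cannot be told apart from those that do.}
\end{quote}

\subsubsection*{Our Approach}

The reduction of \cite{CCT} replaces each player by a group and lets the others see only the group's majority. Individual errors then affect the outcome with probability exponentially small in the size of the group. The groups are made large enough for a union bound, so that the errors never matter. We use the same device with groups that are \emph{too small} for the union bound.

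We start from a hidden path $L$ of length $2^{\Omega(n)}$ in a public graph of degree three. Some players jointly encode a position in the graph and are pushed along $L$. They do not know $L$. Each bit that they need about it is supplied by a group of voters, and they see only the group's vote share. This makes the game large. If the votes were always right, all approximate equilibria would lie at the end of $L$.

Each voter knows $L$ except for a private random set of stretches. Almost everywhere the group outvotes these gaps. But $L$ is so long that many stretches are unknown to every voter. The known parts of $L$ then form many pieces whose order cannot be recovered from the game, so no algorithm can identify the true end. The algorithm must instead output a position where a vote goes wrong. This position lies in the private gaps of a constant fraction of the voters, which violates their privacy. It also gives them a reason to lie.

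Several other ingredients come from earlier work. Embedding a path into a fixed-point problem is due to Hirsch, Papadimitriou and Vavasis \cite{HPV}, and encoding its vertices by codewords to Rubinstein \cite{Rub}. A bounded-degree host graph with short labels is used by Babichenko and Rubinstein \cite{BR}. We give a self-contained variant of these embeddings. Feldman \cite{Fel} exploits elements of an exponentially large set that every sample misses. Comparing a player's data with a fresh copy is standard in tracing attacks \cite{BUV,SU}.

\subsubsection*{Organization}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:game} builds the games and describes their approximate equilibria. Section~\ref{sec:proofs} proves the three theorems, and Section~\ref{sec:conclusion} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$. A game is a tuple $u=(u_1,\dots,u_n)$ of payoff functions $u_i:\{0,1\}^n\to[0,1]$. It is \emph{large} if $|u_i(a)-u_i(a')|\le1/n$ whenever $a$ and $a'$ differ only in the action of one player other than $i$. Payoffs extend to mixed profiles by expectation.

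\begin{definition}
The \emph{regret} of player $i$ at a pure or mixed profile $\mu$ is
\[
\reg_i(\mu)=\max_{b\in\{0,1\}}u_i(b,\mu_{-i})-u_i(\mu).
\]
The profile is an \emph{$\alpha$-ANE} if $\reg_i(\mu)\le\alpha$ for every $i$.
\end{definition}

An algorithm $M$ maps each large game $u$ to a random profile $M(u)$. Two large games are \emph{$i$-neighbors} if they differ only in $u_i$.

\begin{definition}[\cite{KPRU}]
$M$ is \emph{$(\eps,\delta)$-jointly private} if, for every $i$, all $i$-neighbors $u,u'$ and every event $E$,
\[
\Pr[M(u)_{-i}\in E]\le e^{\eps}\Pr[M(u')_{-i}\in E]+\delta.
\]
\end{definition}

\begin{definition}
$M$ is \emph{$\alpha$-truthful} if $\E[u_i(M(u'))]\le\E[u_i(M(u))]+\alpha$ for every $i$ and all $i$-neighbors $u,u'$.
\end{definition}

Truthfulness is necessary for honest and obedient play to be an approximate ex-post equilibrium of the mediated game, the goal in \cite{RR,CKRW}.

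It will be convenient to work with pure profiles. Call $M$ \emph{$\alpha$-accurate} if it outputs a pure profile and, on every large game, $\frac1n\sum_i\reg_i(M(u))\le\alpha$ with probability at least $1/2$.

\begin{lemma}\label{lem:pure}
Suppose that $M$ solves $\ANE(n,\alpha)$. Sampling each player's action independently from the output of $M$ gives a $3(\alpha+n^{-1/2})$-accurate algorithm. Joint privacy and truthfulness are preserved, with the same parameters.
\end{lemma}
\begin{proof}
Let $\mu$ be an $\alpha$-ANE, let $a\sim\mu$, and put $g=u_i(1,a_{-i})-u_i(0,a_{-i})$. Each action changes $g$ by at most $2/n$, so $\mathrm{Var}(g)\le1/n$ by the Efron--Stein inequality. We have $\reg_i(a)=g_+-a_ig$, and $a_i$ is independent of $g$. Hence
\[
\E[\reg_i(a)]\le\reg_i(\mu)+\E|g-\E g|\le\alpha+n^{-1/2}.
\]
By Markov's inequality, the new algorithm succeeds with probability at least $\frac34\cdot\frac23$. Sampling is separate post-processing for each player, and it does not change expected payoffs.
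\end{proof}

\section{A Large Game Steered by Voting Groups}\label{sec:game}

\paragraph{The graph.}
Fix $N\ge2$. Take \emph{terminals} $\tau_1,\dots,\tau_N$ and vertices $A_{p,q},B_{q,p}$ for $p,q\in[N]$, with directed edges
\[
\tau_p\to A_{p,1}\to\dots\to A_{p,N},\qquad
B_{q,N}\to\dots\to B_{q,1}\to\tau_q,\qquad
A_{p,q}\to B_{q,p}.
\]
Subdivide every edge once. The resulting graph is bipartite, with the original vertices $V_0$ on one side and the new vertices $V_1$ on the other. Its vertex set $V$ has size at most $6N^2$, and every vertex meets at most three edges.

The \emph{route} from $\tau_p$ to $\tau_q$ is the path that passes from $A_{p,q}$ to $B_{q,p}$ and visits no other terminal. Given an ordering of the terminals that begins with $s=\tau_1$, the $N-1$ routes between consecutive terminals form a simple directed path $L$. We call $L$ a \emph{line} and denote its last vertex by $t$.

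Number the edges at each vertex from $1$ to at most $3$. A \emph{label} for a vertex $v$ is a string in $\{0,1\}^3$, whose $k$-th bit says whether edge $k$ at $v$ is marked. Bits for absent edges are ignored. Given a label, $\suc(v)$ is the head of the first marked outgoing edge and $\pre(v)$ is the tail of the first marked incoming edge. Either may be undefined, except that we always put $\pre(s)=s$. The \emph{true label} $\lambda^*(v)$ has ones exactly for the edges of $L$.

\paragraph{A map that follows the line.}
Let $X$ be the set of $x\in[0,1]^V$ with at most one nonzero coordinate on each side $V_0,V_1$. A vertex $v$ is \emph{active} if $x_v>0$. Define $\dec:\mathbb R^V\to X$ by
\[
\dec(y)_v=\min\Big\{1,\ \Big(y_v-\max_{w\in V_b\setminus\{v\}}(y_w)_+\Big)_+\Big\},\qquad v\in V_b .
\]
Each coordinate of $\dec$ is $2$-Lipschitz in the maximum norm, and points of $X$ have at most two nonzero coordinates. Therefore
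\begin{equation}\label{eq:dec}
\|\dec(y)-\dec(y')\|_1\le8\|y-y'\|_\infty .
\end{equation}

Let $x\in X$ and let $\lambda=(\lambda_0,\lambda_1)$ be two labels. We attach $\lambda_b$ to the active vertex of $V_b$, if there is one. Define $\tilde x\in X$ to be zero at inactive vertices, and at an active vertex $v$ put
\[
\tilde x_v=\begin{cases}
0&\text{if no edge at $v$ is marked,}\\
(x_v-x_w)_+&\text{otherwise, if some $w\notin\{v,\pre(v),\suc(v)\}$ is active,}\\
x_v&\text{in all other cases.}
\end{cases}
\]
Let $r=\|\tilde x\|_\infty$, and let $h$ be $4r-2$ truncated to $[-1,1]$. With $e_v$ the unit vector of $v$, set
\begin{equation}\label{eq:Y}
Y(x,\lambda)=(1-4r)_+\,e_s+2\sum_{v\text{ active}}\tilde x_v\Big((1-|h|)\,e_v+h_+\,e_{\suc(v)}+(-h)_+\,e_{\pre(v)}\Big),
\end{equation}
omitting terms with an undefined vertex. Thus a strong signal moves forward along the line, a weaker one moves backward, and a very weak one restarts at $s$. Note that $Y\ge0$ and $\|Y\|_1\le5$.

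\begin{lemma}\label{lem:nofix}
There is an absolute constant $\rho>0$ with the following property. If $x\in X$, $x_t=0$, and $\lambda$ gives the active vertices their true labels, then $\|\dec(Y(x,\lambda))-x\|_1\ge\rho$.
\end{lemma}
\begin{proof}
Put $y=Y(x,\lambda)$. We first show that $\dec(y)\ne x$. Suppose otherwise. Then $x\le y$ coordinatewise. Since $y$ is supported on $L$, all active vertices lie on $L$.

\emph{Case $r<1/4$.} Here $h=-1$ and $y=(1-4r)e_s+2\sum_v\tilde x_ve_{\pre(v)}$. If $\tilde x=0$, then $x=y=e_s$, which gives $\tilde x=e_s$, a contradiction. So let $v$ be the last vertex along $L$ with $\tilde x_v>0$. If $v\ne s$, then $y_v=0<x_v$, which is impossible. If $v=s$, then $x=y=(1-2r)e_s$. Hence $\tilde x=x$ and $r=1/3$, again a contradiction.

\emph{Case $r\ge1/4$.} The first term of \eqref{eq:Y} vanishes. Suppose that two active vertices are not consecutive on $L$. Then $\tilde x$ is supported on one vertex, and $y$ is supported on that vertex and at most one of its neighbors along $L$. This contradicts $x\le y$. So the active vertices are a single vertex or a consecutive pair, and $\tilde x=x$. There are three subcases.

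If $h=0$, then $r=1/2$ and $y=2x$. So $\|\dec(y)\|_\infty=1\ne r$.

If $h>0$, let $v$ be the first active vertex. Since $v\ne t$, the vertex $w=\suc(v)$ exists. From $x_v\le y_v=2(1-h)x_v$ we get $2(1-h)\ge1$. Hence $r\le5/8$ and
\[
y_w=2(1-h)x_w+2hx_v>x_w .
\]
The support of $y$ lies in $\{v,w,\suc(w)\}$, so $w$ is its only vertex on that side. Therefore $\dec(y)_w=\min\{1,y_w\}>x_w$.

If $h<0$, then $r<1/2$. Let $v$ be the last active vertex. If $v=s$, then $\dec(y)=y=2x\ne x$. Otherwise let $w=\pre(v)$. As before, $x_v\le y_v$ gives $2(1-|h|)\ge1$, and then $y_w\ge x_w+2|h|x_v>x_w$. Again $w$ is the only vertex of its side in the support of $y$, so $\dec(y)_w>x_w$.

Each subcase contradicts $\dec(y)=x$. It remains to make the bound uniform. The points under consideration are covered by the squares $\{\xi e_v+\xi'e_w:\xi,\xi'\in[0,1]\}$ with $v\in V_0\setminus\{t\}$ and $w\in V_1$. On each square, $\|\dec(Y)-x\|_1$ is a continuous positive function of $(\xi,\xi')$. This function is determined by which of $v,w$ lie on $L$, and by the sides of and coincidences among $s,v,w$ and the predecessors and successors of $v,w$. Over all $N$ and $L$, only finitely many functions arise. Let $\rho$ be the least of their minima.
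\end{proof}

In the game, labels are replaced by vote shares $\omega=(\omega_{b,k})\in[0,1]^{\{0,1\}\times[3]}$. Let $\bar Y(x,\omega)$ be the expectation of $Y(x,\lambda)$ when bit $k$ of $\lambda_b$ equals $1$ with probability $\omega_{b,k}$, independently. There is an absolute constant $\Lambda\ge10$ such that
\begin{equation}\label{eq:lip}
\|\bar Y(x,\omega)-\bar Y(x',\omega')\|_1\le\Lambda\big(\|x-x'\|_1+\|\omega-\omega'\|_1\big).
\end{equation}
For $\omega$, this follows from $\|Y\|_1\le5$. For $x$, fix $\lambda$. Formula \eqref{eq:Y} is Lipschitz, with an absolute constant, on each closed square spanned by one vertex from each side. Any $x,x'\in X$ are joined by a path of $\ell_1$-length $\|x-x'\|_1$ made of segments in such squares. Indeed, on a side where the active vertex changes, we lower the old coordinate to zero and then raise the new one.

\begin{lemma}\label{lem:robust}
There is an absolute constant $\kappa\in(0,1)$ with the following property. If $\|\dec(\bar Y(x,\omega))-x\|_1\le\kappa$, then there are $b\in\{0,1\}$ and $v\in V_b$ with $x_v\ge\kappa$ such that
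\[
v=t\qquad\text{or}\qquad|\omega_{b,k}-\lambda^*(v)_k|\ge\kappa\ \text{ for some }k\in[3].
\]
\end{lemma}
\begin{proof}
Suppose there is no such vertex. Obtain $x^\circ$ from $x$ by setting the coordinates below $\kappa$ to zero. On each side where $x^\circ$ has an active vertex, replace the three vote shares by its true label, and call the result $\omega^\circ$. Then $x^\circ_t=0$, $\|x-x^\circ\|_1\le2\kappa$ and $\|\omega-\omega^\circ\|_1\le6\kappa$. The label of a side with no active vertex has no effect, so $\bar Y(x^\circ,\omega^\circ)$ is the value of $Y$ at $x^\circ$ with true labels. By Lemma~\ref{lem:nofix}, \eqref{eq:dec} and \eqref{eq:lip}, we get $\rho\le3\kappa+64\Lambda\kappa$. This fails for small enough $\kappa$.
\end{proof}

\paragraph{The game.}
Fix the absolute constants
\[
R=\lceil800/\kappa\rceil,\qquad\gamma=\kappa/80,\qquad\zeta=\kappa^2/10^6 .
\]
Let $n$ be sufficiently large, and put $d=\lfloor n/(2R)\rfloor$ and $N=\lfloor e^{\gamma^2d/8}/3\rfloor$. Then $n/4\le Rd\le n/2$, $N=2^{\Theta(n)}$, and $|V|\le e^{\gamma^2d/4}$. By Hoeffding's inequality and a union bound, there are codewords $z^v\in\{-1,1\}^d$, $v\in V$, with
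\[
|\langle z^v,z^w\rangle|\le\gamma d\quad\text{for all }v\ne w .
\]
Let $m$ be an integer with $1\le m\le n/16$. The game has
\begin{itemize}
\item $Rd$ \emph{encoders}, indexed by $(j,\ell)\in[d]\times[R]$;
\item $6m$ \emph{voters}, in six groups of size $m$ indexed by $(b,k)\in\{0,1\}\times[3]$;
\item enough players with constant payoffs to bring the total to $n$.
\end{itemize}

Given a pure profile $a$, let $\omega_{b,k}(a)$ be the fraction of group $(b,k)$ that plays $1$. Define
\[
\xi_j(a)=-5+\frac{10}R\sum_{\ell\in[R]}a_{j,\ell},\qquad
y_v(a)=\frac1d\sum_{j\in[d]}\xi_j(a)z^v_j,\qquad
x(a)=\dec(y(a)).
\]
The \emph{position} $x(a)$ depends only on the encoders. The \emph{target} for coordinate $j$ is
\[
F_j(a)=\sum_{v\in V}\bar Y\big(x(a),\omega(a)\big)_v\,z^v_j\ \in[-5,5].
\]
With thresholds $\theta_\ell=-5+10\ell/R$, encoder $(j,\ell)$ receives
\begin{equation}\label{eq:enc}
u_{j,\ell}(a)=\frac12+\frac{m}{20\Lambda n}\,a_{j,\ell}\big(F_j(a)-\theta_\ell\big).
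\end{equation}
These payoffs do not depend on the line.

Each voter $i$ holds a subset $S_i$ of the $N-1$ routes of $L$. Let $\deg_i(v)$ be the number of edges at $v$ that lie on routes in $S_i$, and define $\deg_L(v)$ likewise for $L$. Thus $\deg_i(v)\le\deg_L(v)\le2$. If $i$ is in group $(b,k)$ and $v\in V_b$, let $\beta_i(v)=1$ if edge $k$ at $v$ lies on a route in $S_i$, and $\beta_i(v)=0$ otherwise. Voter $i$ receives
\begin{equation}\label{eq:voter}
u_i(a)=\frac12+\zeta\,a_i\sum_{v\in V_b}x_v(a)\big(2\beta_i(v)-1\big)+\frac1{2000}\sum_{v\in V}x_v(a)\deg_i(v).
\end{equation}
This function depends only on $S_i$. Its second term rewards her for voting according to what she knows about the active vertex. Its third term does not depend on her action, and is needed only for Theorem~\ref{thm:mediator}.

\begin{lemma}\label{lem:large}
For every line $L$ and all sets $S_i$, this is a large game.
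\end{lemma}
\begin{proof}
All payoffs lie in $[0,1]$. An encoder's action changes $y$ by at most $10/(Rd)\le40/n$ in the maximum norm. By \eqref{eq:dec} and \eqref{eq:lip}, it changes $x$ by at most $320/n$ in $\ell_1$, and each $F_j$ by at most $320\Lambda/n$. So it changes another encoder's payoff by at most $16m/n^2\le1/n$, and a voter's payoff by at most $(\zeta+10^{-3})\,320/n\le1/n$.

A voter's action changes each $F_j$ by at most $\Lambda/m$. So it changes an encoder's payoff by at most $1/(20n)$. It does not affect the other voters.
\end{proof}

The next lemma describes the approximate equilibria.

\begin{lemma}\label{lem:equilibria}
There is an absolute constant $c_1>0$ with the following property. If a pure profile $a$ has $\sum_i\reg_i(a)\le c_1m$, where the sum is over all players, then some vertex $v$ has $x_v(a)\ge\kappa$ and satisfies one of the following:
\begin{enumerate}
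\item $v=t$;
\item $\deg_i(v)<\deg_L(v)$ for at least $\kappa m/2$ voters $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $c_1=\min\{1/(16R^2\Lambda),\ \zeta\kappa^2/2\}$. We drop the argument $a$ from the notation.

Call encoder $(j,\ell)$ \emph{wrong} if $a_{j,\ell}\ne\mathbf 1[\theta_\ell\le F_j]$. If $W_j$ encoders with first index $j$ are wrong, then $|\xi_j-F_j|\le(10/R)(1+W_j)$. For each $j$, at most three thresholds are within $10/R$ of $F_j$. By \eqref{eq:enc}, a wrong encoder with any other threshold has regret at least
\[
\frac m{20\Lambda n}\Big(\frac{10}R-\frac{320\Lambda}n\Big)\ge\frac m{4R\Lambda n},
\]
where the subtracted term accounts for her own effect on $F_j$. There are thus at most $4R\Lambda c_1n\le d$ such encoders. So $\sum_jW_j\le4d$, and
\[
\frac1d\sum_j|\xi_j-F_j|\le\frac{50}R .
\]
Since $\|\bar Y\|_1\le5$, the choice of codewords gives $\big|\frac1d\sum_jF_jz^v_j-\bar Y(x,\omega)_v\big|\le5\gamma$ for every $v$. Combining the last two bounds with \eqref{eq:dec},
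\[
\|x-\dec(\bar Y(x,\omega))\|_1\le8\Big(\frac{50}R+5\gamma\Big)\le\kappa .
\]

Let $v\in V_b$ be the vertex given by Lemma~\ref{lem:robust}, and suppose that $v\ne t$. Then for some $k$, at least $\kappa m$ voters in group $(b,k)$ play an action other than $\lambda^*(v)_k$. By \eqref{eq:voter}, a voter of this group with $a_i\ne\beta_i(v)$ has regret $\zeta x_v\ge\zeta\kappa$. There are at most $c_1m/(\zeta\kappa)\le\kappa m/2$ such voters. So at least $\kappa m/2$ voters have $\beta_i(v)\ne\lambda^*(v)_k$. Their routes all belong to $L$, so edge $k$ at $v$ is on $L$ and is missing from their routes.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:upper} and \ref{thm:mediator}}\label{sec:proofs}

Given $\eps\ge0$, set
\[
\eta=\frac{\kappa^2e^{-\eps}}{500},\qquad m=\Big\lfloor\frac{\ln(N/12)}{6\ln(1/\eta)}\Big\rfloor .
\]
If $n$ is sufficiently large and $\eps\le\sqrt n$, then $1\le m\le n/16$ and
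\begin{equation}\label{eq:m}
m=\Theta\Big(\frac n{1+\eps}\Big),\qquad N\eta^{6m}\ge12 .
\end{equation}

We draw a random game $u$ as follows. Choose $L$ by ordering the terminals after $s$ uniformly at random. Then let each voter drop each route of $L$ independently with probability $\eta$, and let $S_i$ consist of the routes that voter $i$ keeps. Probabilities below are over this choice and the coins of the algorithm.

\begin{lemma}\label{lem:hidden}
Every algorithm $M$ that outputs pure profiles has $\Pr[x_t(M(u))>0]\le1/4$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of routes of $L$ that all voters drop. It is binomial with parameters $N-1$ and $\eta^{6m}$. The routes in $\bigcup_iS_i$ join the terminals into $Z+1$ directed pieces, some of which may be single terminals. One piece begins at $s$.

Condition on all the sets $S_i$. Every line that contains their union gives them the same likelihood, namely $\prod_i(1-\eta)^{|S_i|}\eta^{N-1-|S_i|}$. So $L$ is uniform among these lines, which correspond to the orderings of the other $Z$ pieces. If $Z\ge1$, then $t$ is uniform among the last terminals of those $Z$ pieces.

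The game is determined by the sets $S_i$, so $M(u)$ is conditionally independent of $t$. At most two vertices are active. The probability in question is therefore at most
\[
\E\big[\min\{1,2/Z\}\big]\le\E\Big[\frac3{Z+1}\Big]\le\frac3{N\eta^{6m}}\le\frac14 . \qedhere
\]
\end{proof}

For a voter $i$, define
\[
\phi_i(a)=\sum_{v\in V}x_v(a)\big(\deg_L(v)-\deg_i(v)\big)\in[0,4].
\]
This measures how far the position lies in her gaps. Let $u^{(i)}$ be the $i$-neighbor of $u$ in which $S_i$ is replaced by a fresh sample from the same line $L$. The function $\phi_i$ always refers to the original set $S_i$.

\begin{lemma}\label{lem:trace}
If $M$ is $(c_1m/n)$-accurate, then there is a voter $i$ with
\[
\E[\phi_i(M(u))]\ge\kappa^2/48\qquad\text{and}\qquad\E[\phi_i(M(u^{(i)}))]\le4\eta .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:large}, \ref{lem:equilibria} and \ref{lem:hidden}, the second alternative of Lemma~\ref{lem:equilibria} holds for $M(u)$ with probability at least $1/2-1/4$. When it holds, the sum of $\phi_i(M(u))$ over the voters is at least $\kappa^2m/2$. Averaging over the $6m$ voters gives the first inequality for some $i$.

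Given $L$, the set $S_i$ is independent of $M(u^{(i)})$, and it misses each edge of $L$ with probability $\eta$. So the second expectation equals $\eta\,\E\big[\sum_vx_v(M(u^{(i)}))\deg_L(v)\big]\le4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an $(\eps,c)$-jointly private algorithm solves $\ANE(n,c/(1+\eps))$, where $1+\eps\le c\sqrt n$. Lemma~\ref{lem:pure} gives an $(\eps,c)$-jointly private algorithm $M$ that is $6c/(1+\eps)$-accurate. Take $c\le\kappa^2/500$ small enough that $n\ge1/c^2$ is sufficiently large and that, by \eqref{eq:m}, $6c/(1+\eps)\le c_1m/n$. Let $i$ be the voter from Lemma~\ref{lem:trace}.

Fix $L$, $u$ and $u^{(i)}$, together with the sets that define them. Then $\phi_i$ is a fixed function of the encoders' actions, with values in $[0,4]$. Apply joint privacy to the events $\{\phi_i>\theta\}$, integrate over $\theta\in[0,4]$, and average over the fixed data. This gives
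\[
\frac{\kappa^2}{48}\le\E[\phi_i(M(u))]\le e^\eps\,\E[\phi_i(M(u^{(i)}))]+4c\le4e^\eps\eta+4c\le\frac{8\kappa^2}{500},
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\alpha_0=\sqrt{2\ln(4n)/n}$. Every large game has a pure $\alpha_0$-ANE, by the argument of \cite{AS}. Indeed, sample $a$ from an exact equilibrium, and let $g_i=u_i(1,a_{-i})-u_i(0,a_{-i})$. Then $\reg_i(a)\le|g_i-\E g_i|$. By McDiarmid's inequality, this exceeds $\alpha_0$ with probability at most $2e^{-\alpha_0^2n/2}=1/(2n)$, and a union bound applies.

Let $Q(a)$ be the number of players with $\reg_i(a)>\alpha_0$. Choose a pure profile $a$ with probability proportional to $e^{-\eps Q(a)/2}$. Changing one payoff function changes $Q$ by at most $1$, so it changes the probability of each $a$ by a factor of at most $e^\eps$. Now output a best response to $a_{-i}$ for each player $i$ with $\reg_i(a)>\alpha_0$, and output $a_i$ for every other player. The output for a player depends only on $a$ and her own payoff function. The algorithm is therefore $(\eps,0)$-jointly private; this is the billboard argument of \cite{HHRRW}.

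Since $\min Q=0$, we have $\Pr[Q(a)>4n/\eps]\le2^ne^{-2n}\le1/4$. Otherwise at most $4n/\eps$ players switch, and the payoff difference between any player's two actions changes by at most $8/\eps$. Each output action was an $\alpha_0$-best response to $a_{-i}$, so the output is an $(\alpha_0+8/\eps)$-ANE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mediator}]
Use the random game with $\eps=0$, so that $\eta=\kappa^2/500$ and $m=\Theta(n)$. Choose a constant $\alpha\in(0,\zeta]$ such that $3(\alpha+n^{-1/2})\le c_1m/n$ for all large $n$. Suppose that an $\alpha$-truthful algorithm solves $\ANE(n,\alpha)$. Lemma~\ref{lem:pure} gives an $\alpha$-truthful, $(c_1m/n)$-accurate algorithm $M$. Let $i$ be the voter from Lemma~\ref{lem:trace}.

Put $\psi(a)=\sum_vx_v(a)\deg_L(v)$. By \eqref{eq:voter}, for every $a$,
\[
\Big|u_i(a)-\frac12-\frac{\psi(a)-\phi_i(a)}{2000}\Big|\le\zeta .
\]
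The pairs $(L,u)$ and $(L,u^{(i)})$ have the same distribution, so $\E[\psi(M(u))]=\E[\psi(M(u^{(i)}))]$. Hence
\[
\E[u_i(M(u^{(i)}))]-\E[u_i(M(u))]\ge\frac1{2000}\Big(\frac{\kappa^2}{48}-\frac{\kappa^2}{125}\Big)-2\zeta>4\zeta>\alpha .
\]
Some fixed pair of $i$-neighbors $u,u^{(i)}$ has at least this gap, which contradicts truthfulness.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that largeness alone does not allow Nash equilibria to be computed privately, or selected truthfully, with vanishing error. The positive results for congestion and aggregative games \cite{RR,CKRW} therefore cannot be extended to all large games, although the one for correlated equilibria \cite{KPRU} holds in that generality.

Two questions remain. First, our voters draw their payoff functions from a family of doubly exponential size. It would be interesting to know whether the lower bound holds when each player has only a few possible types. Second, Theorem~\ref{thm:mediator} concerns mediators whose recommendations form an approximate Nash equilibrium, and it does not rule out those that recommend correlated play. Is there, for every large game, a mediator of that kind under which no player gains much by misreporting and disobeying together?

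\end{document}
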